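\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\UN}{\ensuremath{\mathrm{UN}^{=}}}
\newcommand{\NF}{\mathit{NF}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\st}{\operatorname{st}}

\title{The First-Order Theory of Conversion and Normal Forms\\
for Term Rewrite Systems of Span Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Uniqueness of normal forms (\UN) is known to be decidable for shallow
rewrite systems and for left-linear right-ground systems. We show that, for these
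systems, every first-order property of conversion and normal forms is decidable.
Formulas may use function symbols, syntactic equality, convertibility, the normal
form predicate and regular sets of terms, with arbitrary quantification. The result
holds for all systems of \emph{span} at most two, in which any two occurrences of a
variable in a rule are at most two edges apart once the roots of the two sides are
identified. No linearity, termination or confluence is assumed. The bound is exact:
admitting any one type of longer path between two occurrences makes both \UN{} and
the word problem undecidable.
\end{abstract}

\section{Introduction}

A term rewrite system (TRS) $R$ divides terms into conversion classes and singles
out some terms, its normal forms, as possible representatives. Many questions about
$R$ ask how these two notions fit together. The best known is \UN, which says that
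no class contains two normal forms. One may also ask whether every class contains a
normal form, whether these statements hold for ground terms, or whether every class
contains exactly one constructor term.

All of these questions are undecidable in general. Apart from terminating systems,
there are two main classes for which \UN{} is known to be decidable
(see~\cite{AT}). For left-linear right-ground systems it is a consequence of a
general theorem, the decidability of the first-order theory of rewriting~\cite{DT}.
For shallow systems, whose variables occur at depth at most one, Radcliffe, Moraes
and Verma~\cite{RMV} proved it by bounding the height of a pair of convertible
normal forms. Their result has stood rather alone, since reachability, confluence
and unique normalization are undecidable already for flat systems~\cite{MOJ,GJ}.
They ask for which classes beyond ground systems \UN{} can be decided, and they
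propose a classification of the basic properties for subclasses of linear systems
of depth two.

This paper gives a general theorem behind the shallow case and finds its boundary.
Identify the roots of the two sides of a rule, and measure the distance between two
occurrences of a variable in the resulting tree. The \emph{span} of a system is the
largest such distance. Shallow systems have span at most two. So do left-linear
right-ground systems, projection rules such as
$\mathit{head}(\mathit{cons}(x,y))\to x$, rules such as
$f(g(k(y,y)),x)\to k(x,x)$, and all unions of these. We prove two results.
\begin{enumerate}
\item For systems of span at most two, the first-order theory of terms with function
symbols, syntactic equality, convertibility and the normal form predicate is
decidable. Any sets recognized by tree automata with equality and disequality tests
between brothers may be added as predicates (Theorem~\ref{thm:main}).
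\item If any one type of path of length at least three is admitted in addition, then
\UN{} and the word problem are undecidable (Theorem~\ref{thm:undec}).
\end{enumerate}
Thus, among the classes obtained by admitting further types of paths, either the
whole theory is decidable or already \UN{} is not. This classification concerns
conversion. It does not settle the properties of directed rewriting, such as
confluence, for subclasses of the systems of span two.

\emph{Comparison with related work.} Two earlier theorems on first-order theories
are closest to ours. Comon, Haberstrau and Jouannaud~\cite{CHJ} decide the theory of
the \emph{quotient} of the ground terms by a shallow theory. Mal'cev~\cite{Mal} had
treated locally free algebras with symmetric operations, and quotients of term
algebras are studied further in the recent paper~\cite{JKK}. A quotient does not
distinguish convertible terms, so its language cannot express normal forms or \UN.
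Comon and Delor~\cite{CD} decide the theory of the \emph{free} term algebra with
regular predicates, which has no conversion relation. Theorem~\ref{thm:main}
contains the decidability statements of~\cite{CHJ,CD,RMV}. The theory of rewriting
of~\cite{DT}, developed for linear variable-separated systems in~\cite{MLM}, is
incomparable with ours. It has the directed relations, but it has no function
symbols and excludes rules such as $f(x,y)\to f(y,x)$ and $f(x,x)\to x$. Yamaguchi
and Aoto~\cite{YA} give a faster procedure for \UN{} of shallow systems. We make no
claim of efficiency, as the theory of the free term algebra is already
non-elementary~\cite{FR}.

Several of our tools are borrowed. Replacing deep patterns by unary guards is the
method of Jacquemard, Meyer and Weidenbach~\cite{JMW}, who used it to decide
unification in extensions of shallow theories. The automata are those of Bogaert and
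Tison~\cite{BT}. Deciding a theory by a back-and-forth argument that bounds the
quantifiers is the method of Ferrante and Rackoff~\cite{FR}. Terms together with a
homomorphic image of them are also studied, in a different setting, by Kuncak and
Rinard~\cite{KR}.

The decidability proof has three parts. (i) We give each conversion class a
canonical form, which has other classes as its children. (ii) We count, up to a
threshold, the terms of a class that reach a given state of an automaton. These
counts are determined by the shapes and counts of the children, and they can be
computed. This is the central step. It is not an induction on canonical forms,
because a term may have subterms in its own class or in much larger classes.
(iii) We move any finite configuration of terms to an equivalent one of bounded
height, by moving first the classes and then the terms inside them.

\subsection{Definitions}

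\noindent\textbf{Terms.} Throughout, $\F$ is a finite signature, and $n\ge2$ is an
upper bound on its arities. We write $\T(\F,X)$ for the terms over a countably
infinite set $X$ of variables, and $\T(\F)$ for the ground terms. When we work with
$\T(\F)$, we assume that $\F$ has a constant. Variables and constants have height
zero, and the root of a term has depth zero.

\medskip
\noindent\textbf{Term Rewrite Systems.} A TRS is a finite set of rules $l\to r$ with
$l\notin X$. As in~\cite{RMV}, $r$ may contain variables that are not in $l$.
\emph{Conversion}, written $\approx_R$, is the equivalence generated by the rewrite
relation, and the \emph{word problem} asks whether two given terms are convertible.
The set of terms to which no rule applies at any position is $\NF_R$.

\medskip
\noindent\textbf{Links.} A \emph{link} of $l\to r$ is a pair of distinct occurrences
of one variable. It is a \emph{crossing link of type $(i,j)$} if one occurrence is at
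depth $i$ in $l$ and the other is at depth $j$ in $r$. It is a \emph{left link of
type $\{i,j\}$} if both are in $l$, at distances $i$ and $j$ from their lowest common
ancestor. \emph{Right links} are defined in the same way. In each case the
\emph{length} of the link is $i+j$, and being crossing, left or right counts as part
of its type. A TRS has \emph{span at most two} if none of its links is longer than
two.

\medskip
\noindent\textbf{Automata.} A \emph{brother automaton} consists of a finite set $Q$
of states and a finite table $\delta$. It gives each ground term the state
\[
\st(f(t_1,\dots,t_k))=
\delta\bigl(f,\ \st(t_1),\dots,\st(t_k),\ \{(i,j)\mid t_i=t_j\}\bigr).
\]
A \emph{brother language} is a set $\{t\mid\st(t)\in Q'\}$ with $Q'\subseteq Q$.
These are the deterministic, complete automata of~\cite{BT}. Regular tree languages
are brother languages. By the product construction, finitely many brother languages
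can be given by a single automaton.

\section{Preliminary Results}

In this section $R$ is a fixed TRS of span at most two. The restriction on links is
used only in the next two lemmas.

\begin{lemma}\label{lem:nf}
The ground normal forms of $R$ form, effectively, a brother language.
\end{lemma}

\begin{proof}
Let the state of $t$ record whether $t$ is reducible, and which non-variable
subterms of left-hand sides match $t$. In such a subterm $p=f(p_1,\dots,p_k)$, a
non-variable argument shares no variable with any other argument. So $p$ matches
$f(t_1,\dots,t_k)$ exactly when each non-variable $p_i$ matches $t_i$, and
$t_i=t_j$ whenever $p_i$ and $p_j$ are the same variable.
\end{proof}

A \emph{guard} is a conjunction of atoms $P(x)$, where $P$ is a unary predicate
symbol and $x$ is a variable. Below, $\Gamma$ is a guard and $\vec x,\vec y$ are lists
of variables, possibly with repetitions.

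\begin{lemma}\label{lem:clauses}
One can compute a finite set $H$ of clauses of the forms
\begin{itemize}
\item[\textup{(H1)}] $\Gamma\Rightarrow P(f(\vec x))$;
\item[\textup{(H2)}] $\Gamma\Rightarrow f(\vec x)=g(\vec y)$, or
$\Gamma\Rightarrow f(\vec x)=y$;
\item[\textup{(H3)}] $\Gamma\Rightarrow f(\vec y,g(\vec x))=x$, where $x$ is in
$\vec x$, the lists $\vec x$ and $\vec y$ are disjoint, and $g(\vec x)$ may stand at
any argument position,
\end{itemize}
such that every model of $H$ satisfies the rules of $R$ as equations, and
$\T(\F)/{\approx_R}$ is a model of $H$ under a suitable interpretation of the
predicates.
\end{lemma}

\begin{proof}
Call an occurrence of a non-variable proper subterm of $l$ or $r$ \emph{detached} if
its variables occur nowhere else in the rule $l\to r$. If such an occurrence is not
detached, then it contains one end of a link whose other end is outside it. This link
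has length at most two, so it is a crossing link of type $(2,0)$. In that case $r$ is
a variable, and its occurrences in $l$ are brothers below one argument of $l$. This
argument is the only exception.

For each detached $p=f(p_1,\dots,p_k)$, introduce a predicate $P_p$ and a clause
$\Gamma\Rightarrow P_p(f(x_1,\dots,x_k))$. Here $x_i=p_i$ if $p_i$ is a variable.
Otherwise $x_i$ is fresh and $P_{p_i}(x_i)$ is put in $\Gamma$. In each rule, replace
each maximal detached subterm $p$ by a fresh variable with guard $P_p$. The result
has the form (H2) or (H3).

In a model of $H$, every value of $p$ satisfies $P_p$, by induction on $p$. Hence
the rules hold. In $\T(\F)/{\approx_R}$, let $P_p$ be the set of classes of ground
instances of $p$. Disjoint detached subterms can be instantiated independently of
each other and of the other variables, so all the clauses hold.
\end{proof}

\subsection{Canonical Forms for Conversion Classes}

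Consider $R=\{f(x,y)\to f(y,x),\ f(x,x)\to x,\ p(s(x))\to x\}$. Applying a function
symbol to classes can have three effects. It may return an argument, as in
$f(a,a)=a$. It may return a child of an argument, as in $p(s(a))=a$. Or it may build
a new class, such as the one described by the set $\{f(a,b),f(b,a)\}$ for $a\ne b$.
We show that, apart from finitely many base classes, nothing else ever happens.

We first set up a finite calculus of consequences of $H$. Its parameters are a
finite subterm-closed set $B_0$ of ground terms and a set $\Theta$ of \emph{types},
which are sets of predicate symbols. Each member of $B_0$ gets a \emph{name}, which
is a new constant. For each type in $\Theta$ there are infinitely many variables of
that type. A \emph{fact} has the form $s\equiv t$ or $P(s)$, where $s$ and $t$ are
terms of height at most three over $\F$, names and typed variables. The
\emph{derivable} facts are generated by the following rules, which are used only when
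all their premises and their conclusion are facts.
\begin{itemize}
\item[(D1)] $P(x)$ is derivable if $P$ is in the type of $x$. If $b_1,\dots,b_k$ name
$t_1,\dots,t_k$ and $b$ names $f(t_1,\dots,t_k)$, then $f(b_1,\dots,b_k)\equiv b$ is
derivable.
\item[(D2)] The relation $\equiv$ is an equivalence, compatible with the function
symbols and predicates.
\item[(D3)] If $\Gamma\Rightarrow\alpha$ is in $H$ and the atoms of $\Gamma\sigma$
are derivable, then so is $\alpha\sigma$.
\item[(D4)] If $\alpha$ is derivable, and $P(x\sigma)$ is derivable for each variable
$x$ of $\alpha$ and each $P$ in its type, then $\alpha\sigma$ is derivable.
\end{itemize}
Renamings will always preserve types. Derivability is invariant under renaming, and
up to renaming there are finitely many facts and rule instances. So derivability is
decidable. From now on, asserting a fact means that it is derivable. We put
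$\tp(s)=\{P\mid P(s)\}$. A \emph{scheme} is a term $f(u_1,\dots,u_k)$, with $f\in\F$
and $k\ge0$, whose arguments are variables or names.

\begin{lemma}\label{lem:saturate}
One can compute $B_0$ and $\Theta$ such that:
\begin{enumerate}
\item[\textup{(i)}] each $\tau\in\Theta$ has a name $b_\tau$ with
$\tau\subseteq\tp(b_\tau)$;
\item[\textup{(ii)}] $\tp(s)\in\Theta$ for every scheme $s$;
\item[\textup{(iii)}] every derivable fact is true in $\T(\F)/{\approx_R}$ whenever
the values of its variables satisfy their types.
\end{enumerate}
\end{lemma}

\begin{proof}
Let names denote the classes of their terms. The four rules preserve truth under all
assignments that respect the types of all variables. So (iii) holds as long as every
type in $\Theta$ is satisfied by some class.

Start with one constant in $B_0$ and $\Theta=\{\emptyset\}$. Then (i) and (iii) hold.
Suppose that $\tau=\tp(s)$ is not in $\Theta$, for some scheme $s$. Replace each
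variable of $s$ by the name that (i) provides for its type, and add the ground term
so described to $B_0$. Its name $b_\tau$ satisfies $\tau\subseteq\tp(b_\tau)$ by (D4),
(D1) and (D2). By (iii) its class satisfies $\tau$. Now add $\tau$ to $\Theta$. This
preserves (i) and (iii). The process stops because there are finitely many sets of
predicates.
\end{proof}

Fix these parameters. Let $B$ contain one name from each $\equiv$-class of names. From
now on, the names in schemes and the names $b_\tau$ are taken from $B$. A variable
$x$ is \emph{degenerate} if $x\equiv b$ for some $b\in B$. A scheme is \emph{reduced}
if its variables occur in every scheme equivalent to it.

\begin{lemma}\label{lem:stray}
If $t\equiv x$ and $x$ does not occur in $t$, then $x$ is degenerate. Every scheme is
equivalent to a reduced scheme.
\end{lemma}

\begin{proof}
For the first claim, let $\tau$ be the type of $x$. Substituting $b_\tau$ for $x$
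gives $t\equiv b_\tau$. For the second, take an equivalent scheme $s$ with the fewest
variables. If one of them were missing from a scheme $t\equiv s$, the same
substitution would remove it from $s$ and leave $t$ unchanged.
\end{proof}

Let $\langle s\rangle$ be the set of reduced schemes equivalent to the scheme $s$.
They all have the same variables, and these occur in $s$. Hence $\langle s\rangle$ is
finite and computable.

\begin{definition}\label{def:A}
We generate an algebra $A$ from $B$. Its elements outside $B$ are called
\emph{compound}. Each compound element $a$ is a set $\langle s\rangle$. When $a$ is
first generated, it receives its own variable $x_a$, of type $\tp(s)$. The variables
in the schemes of $a$ belong to earlier compound elements, which form its set
$\ch(a)$ of \emph{children}. Elements of $B$ have no children.

Write $\hat a=x_a$ for compound $a$, and $\hat b=b$ for $b\in B$. Reserve for each
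$x_a$ a separate copy $x_a'$ of the same type. For a term $t$ over the variables
$x_a$, let $t'$ be the result of replacing each variable by its copy.

To evaluate $f(a_1,\dots,a_k)$, put $s=f(\hat a_1,\dots,\hat a_k)$ and use the first
case that applies.
\begin{itemize}
\item[(a)] If $s\equiv\hat c$ with $c\in B\cup\{a_1,\dots,a_k\}$, the value is $c$.
\item[(b)] If there are a compound argument $a$, a scheme $t\in a$ and an element
$c\in B\cup\ch(a)$ with $s\{x_a\mapsto t'\}\equiv\hat c'$, the value is $c$. We say
that (b) applies \emph{through} $a$.
\item[(c)] Otherwise, the value is the compound element $\langle s\rangle$.
\end{itemize}
\end{definition}

We check that the value is well defined. If $a=\langle s\rangle$ arises by case (c),
then (D4) allows us to replace $x_a$ by $s$, or by $t$ or $t'$ for any $t\in a$. In
particular $x_a$ is not degenerate, since otherwise case (a) would have applied to
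$s$. The same holds for $x_a'$. Lemma~\ref{lem:stray} therefore gives
\begin{equation}\label{eq:occurs}
\text{if $u\equiv\hat c$, then $c\in B$ or $x_c$ occurs in $u$,}
\end{equation}
and likewise for copies. Consequently $\hat c\equiv\hat d$ implies $c=d$, which
settles case (a). In case (b) the choice of $t\in a$ is immaterial, by (D2). If (b)
applies through two arguments, with values $c$ and $d$, then performing both
substitutions gives $\hat c'\equiv\hat d'$. Again $c=d$.

\begin{lemma}\label{lem:invariant}
If $f(\hat a_1,\dots,\hat a_k)\equiv g(\hat e_1,\dots,\hat e_m)$, then
$f(\vec a)=g(\vec e)$ in $A$, and the same case applies to both. In particular, every
scheme in a compound element $a$ evaluates to $a$, by case \textup{(c)}.
\end{lemma}

\begin{proof}
Call the two schemes $s$ and $u$. If (a) applies to one, then by~\eqref{eq:occurs} it
applies to the other, with the same value. Suppose that it applies to neither, and
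that (b) applies to $s$ through $a$, with value $c$. Then
$u\{x_a\mapsto t'\}\equiv\hat c'$. If $x_a$ did not occur in $u$, we would have
$u\equiv\hat c'$. Then $c\in B$ by~\eqref{eq:occurs}, and (a) would apply. So (b)
applies to $u$, with value $c$. By symmetry, the only remaining possibility is that
both values are $\langle s\rangle=\langle u\rangle$.
\end{proof}

Let $h\colon\T(\F)\to A$ evaluate ground terms in $A$.

\begin{proposition}\label{prop:quotient}
The homomorphism $h$ is computable and onto, and $h(s)=h(t)$ if and only if
$s\approx_R t$.
\end{proposition}

\begin{proof}
Let $P$ hold of $a\in A$ when $P(\hat a)$ is derivable. We first show that $A$ is a
model of $H$. Assign elements to the variables of a clause so that its guard holds.
By (D3), the conclusion is derivable when each assigned element $a$ is written as
$\hat a$.

\emph{Clauses (H1).} We have $P(s)$ for the scheme $s$ being evaluated. Let $c$ be
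the value. In case (a) we get $P(\hat c)$ by (D2). In case (b) we get
$P(s\{x_a\mapsto t'\})$, then $P(\hat c')$, and then $P(\hat c)$. In case (c), $P$ is
in the type of $x_c$.

\emph{Clauses (H2).} The first form is Lemma~\ref{lem:invariant}. For the second we
have $s\equiv\hat c$, so case (a) applies by~\eqref{eq:occurs} and gives $c$.

\emph{Clauses (H3).} Let $\vec y$, $\vec x$ and $x$ have the values $\vec e$, $\vec a$
and $d$. Abbreviate the lists of hatted elements by $\hat{\mathbf e}$ and
$\hat{\mathbf a}$. Put $z=g(\vec a)$, $u=g(\hat{\mathbf a})$ and
$s=f(\hat{\mathbf e},\hat z)$. We must show that $s$ evaluates to $d$. Since $\vec x$
and $\vec y$ are disjoint, (D3) gives
\begin{equation}\label{eq:proj}
f(\hat{\mathbf e},u')\equiv\hat d'.
\end{equation}
We distinguish the three cases in the evaluation of $g(\vec a)$.

In case (a) we have $u\equiv\hat z$. Removing the primes in~\eqref{eq:proj} gives
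$s\equiv\hat d$. So $s$ evaluates to $d$, by~\eqref{eq:occurs} and case (a).

In case (b), through $a$ and with $t\in a$, removing primes gives
$u\{x_a\mapsto t\}\equiv\hat z$. In~\eqref{eq:proj}, substitute $t$ for $x_a'$ and
remove the other primes. The terms have height at most three, and we obtain
$s\equiv\hat d\{x_a\mapsto t\}$. If $d\ne a$, this says that $s\equiv\hat d$, and we
finish as before. If $d=a$, it says that $s\equiv t$, and $s$ evaluates to $a$ by
Lemma~\ref{lem:invariant}.

In case (c), take $t\in z$, so that $t\equiv u$. In~\eqref{eq:proj}, replace $u'$ by
$t'$ and substitute $t'$ for $x_z$. This gives $s\{x_z\mapsto t'\}\equiv\hat d'$, and
$d\in B\cup\ch(z)$ by~\eqref{eq:occurs}. So $s$ evaluates to $d$ by case (b), unless
case (a) takes precedence with some $s\equiv\hat c$. Then
$\hat c\{x_z\mapsto t'\}\equiv\hat d'$. If $c=z$, this yields $u\equiv\hat d$, and
$g(\vec a)$ would have fallen under case (a). So $c\ne z$. Hence
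$\hat c\equiv\hat d$, and $c=d$.

Thus $A$ is a model of $H$. By Lemma~\ref{lem:clauses}, $s\approx_R t$ implies
$h(s)=h(t)$.

For the converse, define $\varepsilon\colon A\to\T(\F)/{\approx_R}$ recursively. A name
goes to the class of its term. A compound element goes to the value of any of its
schemes under $x_c\mapsto\varepsilon(c)$. By Lemma~\ref{lem:saturate}(iii) and
induction, this value is well defined and $\varepsilon(a)$ satisfies the type of
$x_a$. Give both $x_c$ and $x_c'$ the value $\varepsilon(c)$. The same lemma then shows,
in each of the three cases, that $\varepsilon$ is a homomorphism. So
$\varepsilon(h(t))$ is the class of $t$, and $h(s)=h(t)$ implies $s\approx_R t$.

By (D1) and induction, each term of $B_0$ evaluates to the representative of its name.
Since $B$ generates $A$, the map $h$ is onto. It is computable because derivability is
decidable.
\end{proof}

The \emph{rank} of an element is zero if it has no children, and otherwise is one more
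than the largest rank of a child. By Lemma~\ref{lem:invariant}, every compound element
is the value of a function symbol on its children and elements of $B$. So there are
finitely many elements of each rank, and we can list them.

The \emph{shape} of a compound element is its set of schemes up to renaming. Each
$b\in B$ has a shape of its own. There are finitely many shapes, and the shape of $a$
determines the type of $x_a$. Given a shape-preserving injection
$\pi\colon\ch(a)\to A$, let $\pi\cdot a$ be obtained by renaming each $x_c$ in $a$ to
$x_{\pi(c)}$. For $b\in B$, put $\pi\cdot b=b$. We use the same notation when $\pi$ has
a larger domain.

\begin{lemma}\label{lem:equivariant}
Let $c=f(a_1,\dots,a_k)$, let $\theta$ be a shape-preserving injection defined on the
arguments, and let $d=f(\theta a_1,\dots,\theta a_k)$. The same case of
Definition~\ref{def:A} applies to both evaluations, and \textup{(b)} applies through the
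same argument positions. If $c\in B$, then $d=c$. Otherwise:
\begin{itemize}
\item in case \textup{(a)}, $d=\theta(c)$;
\item in case \textup{(b)} through $a$, if $\theta(a)=\pi\cdot a$, then $d=\pi(c)$;
\item in case \textup{(c)}, $d=\theta\cdot c$.
\end{itemize}
\end{lemma}

\begin{proof}
The two schemes differ by the renaming $x_{a_i}\mapsto x_{\theta a_i}$. The schemes in
$a$ and in $\theta(a)$ also differ by a renaming. In case (b) the first renaming acts on
unprimed variables and the second on primed ones, so they can be performed together. The
claims follow because derivability is invariant under renaming.
\end{proof}

Applying the last case to a scheme in $a$ shows that $\pi\cdot a$ is always an element
of $A$. It has the shape of $a$, and its children are the images of those of $a$.

\subsection{Moving Finite Configurations}

We need to move configurations of classes, and also configurations of terms. The
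following notion covers both.

\begin{definition}\label{def:system}
A \emph{colored system} is a set $U$, partitioned into \emph{colors}, with the following
structure. Each $u\in U$ has a set $\ch(u)$ of at most $n$ children. The child relation
is well founded, so ranks can be defined as above. For certain injections
$\pi\colon\ch(u)\to U$ an element $\pi\cdot u$ is defined, and
\[
\mathrm{id}\cdot u=u,\qquad \ch(\pi\cdot u)=\pi(\ch(u)),\qquad
\pi^{-1}\cdot(\pi\cdot u)=u .
\]
If $\pi$ preserves colors, then $\pi\cdot u$ is defined and has the color of $u$.
\end{definition}

A \emph{coloring} of $A$ is a finite partition that refines the partition into shapes and
makes $A$ a colored system. For the second example, fix a brother automaton. The children
of a ground term are its direct subterms, and $\pi\cdot t$ replaces them by their images.
The colors are the nonempty \emph{cells}
\[
T(a,q)=\{t\in\T(\F)\mid h(t)=a,\ \st(t)=q\}.
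\]
Replacing direct subterms injectively by terms in the same cells changes neither the class
nor the state. So $\T(\F)$ is a colored system, in which rank is height.

Given a threshold $N>n$, call a color \emph{small} if it has fewer than $N$ elements. A
\emph{sample} of a color $C$ is a subset of size $\min(N,|C|)$.

\begin{lemma}\label{lem:small}
Suppose that an element of a small color $C$ has a child of color $C'$. Then $C'$ is
small, and the largest rank in $C'$ is less than the largest rank in $C$.
\end{lemma}

\begin{proof}
Let the element have $e$ children of color $C'$, so that $1\le e\le n<N$. They can be
replaced by any $e$-element subset of $C'$, and different subsets give different elements
of $C$. Since $\binom Ne\ge N$, the color $C'$ is small. The same replacement shows that
every element of $C'$ is a child of an element of $C$.
\end{proof}

\begin{lemma}\label{lem:samples}
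From a computable coloring of $A$ and a threshold $N>n$, one can compute a sample of every
color.
\end{lemma}

\begin{proof}
Let $\mu_k$ list, for each color, its number of elements of rank at most $k$, truncated at
$N$. These lists are computable, nondecreasing and bounded. So we can find $k$ with
$\mu_k=\mu_{k+1}$. It suffices to show that this implies $\mu_{k+1}=\mu_{k+2}$.

Let $a$ have rank $k+2$. It has a child of rank $k+1$. As $\mu_k=\mu_{k+1}$, the color of
this child has at least $N$ elements of rank at most $k$. For the same reason, all the
children of $a$ can be replaced injectively by elements of the same colors and of rank at
most $k$. As in Lemma~\ref{lem:small}, this produces at least $N$ elements of the color of
$a$, all of rank at most $k+1$. So $a$ does not affect the truncated count.
\end{proof}

For a subset $Y$ of a colored system, let $D_r(Y)$ consist of the elements reachable from
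$Y$ in at most $r$ child steps. Thus $|D_r(Y)|\le|Y|(n+1)^r$. For $r\ge1$, an
\emph{$r$-map on $Y$} is an injection $\varphi\colon D_r(Y)\to U$ such that
\[
\varphi(u)=\varphi\cdot u\qquad\text{for all }u\in D_{r-1}(Y).
\]
It satisfies $\varphi(D_j(Y))=D_j(\varphi Y)$ for $j\le r$, and its inverse is an $r$-map
on $\varphi Y$. It restricts to smaller $r$ and to subsets of $Y$.

\begin{corollary}\label{cor:hom}
Let $\psi$ be a shape-preserving $1$-map on $W\subseteq A$. If $c=f(a_1,\dots,a_k)$ with
$c,a_1,\dots,a_k\in W$, then $\psi(c)=f(\psi a_1,\dots,\psi a_k)$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:equivariant} with $\theta=\pi=\psi$.
\end{proof}

The next proposition extends a map to new elements, at the price of reducing its depth. For
$r,m\ge1$, put
\[
K=m(n+1)^r,\qquad \rho(r,m)=r+K(K+1),\qquad
\nu(r,m)=m(n+1)^{\rho(r,m)}+K(n+1)^K .
\]
Given a map $\gamma$ on colors, we say that a map on elements \emph{follows} $\gamma$ if it
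sends elements of each color $C$ into $\gamma C$.

\begin{proposition}\label{prop:extend}
Let $Y\subseteq W$ be subsets of a colored system with $|W|\le m$. Let $\rho=\rho(r,m)$ and
$N>\nu(r,m)$, and let $\varphi$ be a $\rho$-map on $Y$. Let $\gamma$ be an injection from the
colors that meet $D_\rho(Y)\cup D_r(W)$ to colors, such that:
\begin{enumerate}
\item[\textup{(i)}] $\min(N,|C|)=\min(N,|\gamma C|)$ for each of these colors $C$;
\item[\textup{(ii)}] $\varphi$ follows $\gamma$;
\item[\textup{(iii)}] if $u\in D_{r-1}(W)$ has color $C$, and an injection $\pi$ on $\ch(u)$
follows $\gamma$, then $\pi\cdot u$ is defined and lies in $\gamma C$.
\end{enumerate}
Fix a sample of each $\gamma C$. Then there is an $r$-map $\varphi^*$ on $W$ that follows
$\gamma$ and agrees with $\varphi$ on $Y$. Its values have rank at most $K$ plus the largest
rank in $\varphi Y$ and the samples.
\end{proposition}

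\begin{proof}
Put $V=D_r(W)$. Since $|V|\le K$, there is a $j\in\{r,r+K,\dots,r+K^2\}$ such that $V$ does not
meet $D_{j+K}(Y)\setminus D_j(Y)$. Put $Z=D_j(Y)$ and $Z^+=D_{j+K}(Y)$. Call an element of
$V\setminus Z$ \emph{inner} if it lies in $D_{r-1}(W)$, and \emph{free} otherwise.

\emph{Construction.} We define an injection $\varphi^*$ on $Z\cup V$, following $\gamma$, one
element at a time. On $Z$ it is $\varphi$. As soon as all children of an inner element $u$ have
values, we put $\varphi^*(u)=\varphi^*\cdot u$, which is allowed by (iii). When no such element
is waiting, we give a value to the next free element. Free elements of small colors come first,
in increasing order of the largest rank in their color.

A free element $v$ of color $C$ gets an unused value from the sample of $\gamma C$, outside
$\varphi(Z^+)$. If $C$ is small, then the sample is all of $\gamma C$ and has size $|C|$. The
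excluded values in it are images of elements of $C\setminus\{v\}$, so a choice exists. If $C$ is
not small, we also require the value to lie outside $D_K(\{\varphi^*(w)\})$ for every
$w\in V\setminus Z$ already treated. At most $\nu(r,m)<N$ values are then excluded, so again a
choice exists.

It remains to show that the value of an inner element $u$ differs from that of every element $v$
treated before it. There are three cases.

\emph{The element $v$ is inner.} Equal values have equal sets of children. As $\varphi^*$ is
injective so far, this would give $\ch(u)=\ch(v)$. Applying the inverse of $\varphi^*$ on these
children would give $u=v$.

\emph{The element $v$ is in $Z$.} For $w\in V\setminus Z$, let $d(w)\le K-1$ be the greatest length
of a path of child steps that starts at $w$, stays in $V\setminus Z$, and takes steps only from
inner elements. We show by induction on $d(w)$ that, once $w$ has a value,
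\[
\varphi^*(w)\notin D_{j+K-1-d(w)}(\varphi Y).
\]
For free $w$ this holds by construction. For an inner $w$ with a child outside $Z$, it follows from
the claim for that child. Let $w$ be inner with all its children in $Z$, and suppose that
$\varphi\cdot w=\varphi(z)$ for some $z\in D_{j+K-1}(Y)$. Since $j+K\le\rho$, we have
$\varphi(z)=\varphi\cdot z$. As in the first case, $w=z$. This contradicts $w\notin Z^+$ and proves
the claim. In particular, $\varphi^*(u)\notin D_j(\varphi Y)=\varphi(Z)$.

\emph{The element $v$ is free.} Suppose first that its color $C$ is small. By Lemma~\ref{lem:small},
all free descendants of an inner element of color $C$ are treated before $v$. Hence so are all inner
elements of color $C$. Thus $u\notin C$, and the two values have different colors. Now suppose that
$C$ is not small. Let $w$ be the last free element treated before $u$. It is $v$ or comes after $v$,
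so its color is not small either. The element $u$ was waiting for $w$. Therefore $\varphi^*(w)$ is a
proper descendant of $\varphi^*(u)$, at distance at most $K$. But it is not such a descendant of
$\varphi^*(v)$, by well-foundedness if $w=v$, and by its choice otherwise.

So $\varphi^*$ is injective. If $u\in D_{r-1}(W)\cap Z$, then its children lie in
$V\cap Z^+\subseteq Z$, and $\varphi^*(u)=\varphi\cdot u=\varphi^*\cdot u$. Hence the restriction of
$\varphi^*$ to $V$ is an $r$-map on $W$. There are at most $K$ inner elements, which gives the bound on
ranks.
\end{proof}

\subsection{Counting the Terms in a Class}

Fix a brother automaton and a threshold $N>n$. Put
\[
\kappa(a,q)=\min(N,|T(a,q)|).
\]
The \emph{kind} of $a\in A$ consists of its shape and the numbers $\kappa(a,q)$ for $q\in Q$. With the
automaton of Lemma~\ref{lem:nf}, for instance, the kind tells us whether a class has no normal form,
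one, or several. We show that kinds form a computable coloring.

The counts satisfy a system of equations. Let $v\colon A\times Q\to\{0,\dots,N\}$, and let $f$ have
arity $k$. For $\vec a\in A^k$, define the \emph{weight}
\[
w_v(f,\vec a,q)=\sum_{\vec p,\,E}\ \prod_{(c,p)}
v(c,p)\bigl(v(c,p)-1\bigr)\cdots\bigl(v(c,p)-e_{c,p}+1\bigr).
\]
The sum ranges over all $\vec p\in Q^k$ and all equivalences $E$ on $\{1,\dots,k\}$ such that
$\delta(f,\vec p,E)=q$ and $E$-related positions $i$ have the same label $(a_i,p_i)$. The product
ranges over the labels that occur, and $e_{c,p}$ is the number of $E$-classes with label $(c,p)$. The
weight is the number of terms $f(t_1,\dots,t_k)$ of state $q$ with $h(t_i)=a_i$ that there would be if
each cell $T(c,p)$ had $v(c,p)$ elements. It is monotone in $v$. Put
\[
\Phi(v)(c,q)=\min\Bigl(N,\ \sum_{(f,\vec a)\,:\,f(\vec a)=c}w_v(f,\vec a,q)\Bigr),
\]
where the sum may be infinite. Let $\kappa_k$ be defined like $\kappa$, but counting only terms of
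height less than $k$. So $\kappa_0=0$ and $\kappa=\sup_k\kappa_k$.

\begin{lemma}\label{lem:fix}
We have $\Phi(\kappa_k)=\kappa_{k+1}$ and $\Phi(\kappa)=\kappa$. If $\Phi(v)\le v$, then
$\kappa\le v$.
\end{lemma}

\begin{proof}
Without truncation, the two equations count terms by their root symbol and their direct subterms.
Truncating the cell sizes at $N>n$ leaves a zero product zero. It changes a nonzero product only if
that product is at least $N$ both before and after. So it does not affect the truncated sum. The last
claim holds because $\kappa_k\le v$, by induction on $k$.
\end{proof}

\begin{proposition}\label{prop:kinds}
The partition of $A$ into kinds is a coloring.
\end{proposition}

\begin{proof}
Let $S_0$ relate the elements of equal kind. Let $S_{i+1}$ consist of $S_i$ and all pairs
$(c,\pi\cdot c)$, where $\pi$ is a permutation of $A$ whose graph is contained in $S_i$. By induction,
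each $S_i$ is reflexive and symmetric, and relates only elements of equal shape. Let $S=\bigcup_iS_i$.
A kind-preserving injection on a finite set extends to a kind-preserving permutation. So it suffices to
prove that $S=S_0$. By symmetry, this follows from
\begin{equation}\label{eq:count}
\kappa_k(c,q)\le\kappa(d,q)\qquad\text{for all }(c,d)\in S,\ q\in Q,\ k\ge0 .
\end{equation}

We use induction on $k$, for all pairs at once. The case $k=0$ is trivial. Assume~\eqref{eq:count} for
$k$, and let $(c,d)\in S$. There is nothing to prove for a pair in $S_0$. So let $c$ be compound and
$d=\pi\cdot c$, where the graph of the permutation $\pi$ lies in $S$. Let $\sigma$ be the permutation
that exchanges $c$ and $d$. For each pair $(f,\vec a)$ with $f(\vec a)=c$, choose a permutation $\theta$
according to the case of Definition~\ref{def:A} that applies.
\begin{itemize}
\item In case (a), let $\theta=\sigma$.
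\item In case (b), let $a$ be the first argument through which it applies, and let $\theta$ exchange $a$
and $\sigma\cdot a$.
\item In case (c), let $\theta=\pi$.
\end{itemize}
The graph of $\sigma$ lies in some $S_i$, so $(a,\sigma\cdot a)\in S_{i+1}$. Hence the graph of $\theta$
lies in $S$ in all three cases. By Lemma~\ref{lem:equivariant}, $f(\theta\vec a)=d$.

The map $(f,\vec a)\mapsto(f,\theta\vec a)$ is injective. Indeed, by the same lemma the image determines
the case, and in case (b) it determines the position of $a$. That position holds $\sigma\cdot a$, from
which we recover $a$. So the image determines $\theta$, and with it $\vec a$.

Since $\theta$ preserves equalities and disequalities between the arguments, the induction hypothesis
gives $w_{\kappa_k}(f,\vec a,q)\le w_\kappa(f,\theta\vec a,q)$. Summing, we get
\[
\kappa_{k+1}(c,q)=\Phi(\kappa_k)(c,q)\le\Phi(\kappa)(d,q)=\kappa(d,q).\qedhere
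\]
\end{proof}

\begin{proposition}\label{prop:compute}
The function $\kappa$ is computable, uniformly in $R$, the automaton and $N$.
\end{proposition}

\begin{proof}
Call $v\colon A\times Q\to\{0,\dots,N\}$ a \emph{candidate} if labeling each $a$ by its shape and the
vector $v(a,\cdot)$ gives a coloring. For compound $a$, take its set of schemes and attach to each
variable $x_c$ the label of $c$. Up to renaming, there are finitely many such labeled sets. Two elements
give the same one exactly when they have the form $a$ and $\pi\cdot a$, with $\pi$ preserving labels. So
a candidate is given by a finite table, which assigns a vector to each element of $B$ and each labeled
set of schemes. Conversely, every such table defines a computable candidate, by recursion on rank. There
are finitely many tables, and we can list them.

We can decide whether a candidate satisfies $\Phi(v)\le v$. The inequality fails exactly when there are
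$c$ and $q$ with $v(c,q)<N$, together with at most $N$ distinct pairs $(f,\vec a)$ that evaluate to $c$
and have total weight greater than $v(c,q)$. Let $W$ consist of $c$ and the arguments in these pairs, so
that $|W|\le1+nN$. Apply Proposition~\ref{prop:extend} to the coloring of $v$, with $Y=\emptyset$, $r=1$,
$\gamma$ the identity, a threshold larger than $\nu(1,1+nN)$, and the samples of Lemma~\ref{lem:samples}.
The resulting injection preserves $v$, and hence the weights. By Corollary~\ref{cor:hom} it also
preserves the equations $f(\vec a)=c$. So if the inequality fails, then this is witnessed by elements of
computably bounded rank, and a finite search suffices.

By Proposition~\ref{prop:kinds} and Lemma~\ref{lem:fix}, $\kappa$ is a candidate that passes this test,
and it lies below every other such candidate. It is therefore their pointwise minimum.
\end{proof}

\section{Decidability for Rewrite Systems of Span Two}

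We keep $R$, the automaton and the threshold $N$ of the previous section. Two tuples of terms will be
indistinguishable when both the terms and their classes look alike to a sufficient depth.

\begin{definition}
Let $\vec s$ and $\vec t$ be tuples of ground terms of the same length. We write $\vec s\sim_r\vec t$ if
there are
\begin{itemize}
\item a state-preserving $r$-map $\varphi$ on the terms of $\vec s$, with $\varphi(s_i)=t_i$ for all $i$,
and
\item a kind-preserving $r$-map $\psi$ on $h(D_r(\vec s))$, with $h(\varphi u)=\psi(hu)$ for all
$u\in D_r(\vec s)$.
\end{itemize}
\end{definition}

This relation is reflexive and symmetric.

\begin{lemma}\label{lem:forth}
From $r,m\ge1$ one can compute $r^*$ and $N^*$ such that the following holds for every $N\ge N^*$. If
$\vec s\sim_{r^*}\vec t$ and the tuples have length less than $m$, then for every ground term $s$ there
is a ground term $t$ with $(\vec s,s)\sim_r(\vec t,t)$. Moreover, the height of $t$ is at most a number
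computable from $\vec t$, $r$, $m$ and $N$.
\end{lemma}

\begin{proof}
Put $\rho=\rho(r,m)$ and $m_1=m(n+1)^\rho$. Take $r^*=\rho(r,m_1)\ge\rho$ and
$N^*=\nu(r,m_1)+1>\nu(r,m)$. Let $\varphi$ and $\psi$ witness $\vec s\sim_{r^*}\vec t$.

We first move the classes. Let $Y_1=h(D_\rho(\vec s))$ and $W_1=Y_1\cup h(D_r(\{s\}))$, so that
$|W_1|\le m_1$. Apply Proposition~\ref{prop:extend} in $A$, colored by kinds, with $\gamma$ the identity.
It gives a kind-preserving $r$-map $\psi^*$ on $W_1$ that agrees with $\psi$ on $Y_1$.

We then move the terms. Let $Y$ be the set of terms in $\vec s$, and let $W=Y\cup\{s\}$. On the nonempty
cells over $W_1$, define
\[
\gamma\bigl(T(a,q)\bigr)=T(\psi^*a,q).
\]
This is injective. It satisfies condition (i) of Proposition~\ref{prop:extend} because $\psi^*$ preserves
kinds, and condition (ii) because $\psi^*$ agrees with $\psi$ on $Y_1$. For (iii), let
$u=f(u_1,\dots,u_k)\in D_{r-1}(W)$, and let $\pi$ be an injection on its children that follows $\gamma$.
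Then $\pi\cdot u$ has the state of $u$. By Corollary~\ref{cor:hom},
\[
h(\pi\cdot u)=f(\psi^*hu_1,\dots,\psi^*hu_k)=\psi^*(hu).
\]
So the proposition gives an $r$-map $\varphi^*$ on $W$ that follows $\gamma$ and sends $\vec s$ to
$\vec t$. Put $t=\varphi^*(s)$. Then $\varphi^*$ and the restriction of $\psi^*$ witness
$(\vec s,s)\sim_r(\vec t,t)$.

Finally, we bound the height. The set $\psi Y_1=h(D_\rho(\vec t))$ is computable from $\vec t$. Samples of
the kinds are computable by Proposition~\ref{prop:compute} and Lemma~\ref{lem:samples}. So the values of
$\psi^*$ have computably bounded rank, and they lie in a finite set that we can list without knowing
$\vec s$ or $s$. For each $a$ in this set and each $q$, we compute $\kappa(a,q)$ and then find a sample of
$T(a,q)$ by enumerating ground terms. With these samples, Proposition~\ref{prop:extend} bounds the height
of $t$.
\end{proof}

\begin{theorem}\label{thm:main}
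There is an algorithm that, given a finite signature $\F$, a TRS $R$ of span at most two, brother
languages $L_1,\dots,L_k$ and a first-order sentence, decides whether the sentence holds in
\[
\bigl(\T(\F);\ (f)_{f\in\F},\ =,\ \approx_R,\ \NF_R,\ L_1,\dots,L_k\bigr).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:nf}, one brother automaton gives all the unary predicates. Using auxiliary variables,
write the sentence in prenex form with atoms $x=y$, $x=f(y_1,\dots,y_j)$, $x\approx_R y$ and $x\in L$.
Suppose that it has $m$ quantifiers. Let $\alpha_i$ be its subformula consisting of the matrix and the
innermost $i$ quantifiers, regarded as a formula in the other $m-i$ variables.

Put $r_0=1$, and let $r_{i+1}$ be the number $r^*$ that Lemma~\ref{lem:forth} gives for $r_i$ and $m$.
Choose $N$ at least as large as the corresponding $N^*$ for every $i<m$. This is possible because the
$r_i$ do not depend on $N$.

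We claim that tuples related by $\sim_{r_i}$ agree on $\alpha_i$. For $i=0$, the map $\varphi$ carries each
true atom $x=y$, $x=f(\vec y)$ or $x\in L$ to a true atom. The equation $h\varphi=\psi h$ and
Proposition~\ref{prop:quotient} do the same for $x\approx_R y$. Symmetry gives the converse. The step from
$i$ to $i+1$ follows from Lemma~\ref{lem:forth} and symmetry.

Now apply Lemma~\ref{lem:forth} with $\vec s=\vec t$. For every $s$ there is a $t$, of height bounded
computably in $\vec t$, such that $\alpha_i(\vec t,s)$ and $\alpha_i(\vec t,t)$ have the same truth value.
So $\alpha_{i+1}(\vec t)$ can be evaluated from finitely many instances of $\alpha_i$. The matrix can be
evaluated by Proposition~\ref{prop:quotient}. Recursion decides $\alpha_m$, which is the sentence.
\end{proof}

The usual definition of \UN{} refers to terms with variables. That case reduces to the ground one.

\begin{theorem}\label{thm:open}
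For systems $R$ of span at most two, the first-order theory of
$\bigl(\T(\F,X);\ (f)_{f\in\F},\ =,\ \approx_R,\ \NF_R,\ X\bigr)$ is uniformly decidable.
\end{theorem}

\begin{proof}
Add a fresh constant $o$ and a fresh unary symbol $g$, and encode the $i$th variable $x_i$ by $g^i(o)$.
This embeds $\T(\F,X)$ in the ground terms over the larger signature. The images of $\T(\F,X)$ and of $X$
are regular. A term is a normal form exactly when its code is, and convertible terms have convertible
codes.

Conversely, suppose that $s$ and $t$ have convertible codes. If two distinct variables are convertible,
then all terms are. Otherwise, expand $\T(\F,X)/{\approx_R}$ by interpreting $o$ as $[x_0]$, and $g$ as any
function that sends each $[x_i]$ to $[x_{i+1}]$. This is a model of $R$ in which the code of a term
evaluates to its class. So $s\approx_R t$. It remains to relativize all quantifiers to the set of codes and
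apply Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}
The following are decidable for systems of span at most two, and in particular for shallow systems.
\begin{enumerate}
\item[\textup{(i)}] \UN, and more generally whether every class has at most $k$ normal forms.
\item[\textup{(ii)}] Whether every term is convertible to a normal form.
\item[\textup{(iii)}] Whether a given regular set, such as the set of constructor terms, meets every class
of ground terms at most once, at least once, or exactly once.
\item[\textup{(iv)}] Confluence, if the system is known to be weakly normalizing, and weak normalization,
if it is known to be confluent.
\end{enumerate}
Items \textup{(i)}, \textup{(ii)} and \textup{(iv)} hold both for all terms and for ground terms.
\end{corollary}

\begin{proof}
The first three are first-order sentences. A weakly normalizing system is confluent exactly when it has
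\UN. A confluent system is weakly normalizing exactly when it satisfies (ii).
\end{proof}

\section{Undecidability for Longer Links}

We now show that no further type of link can be admitted.

\subsection{The Word Problem for Groups}

By the Novikov--Boone theorem~\cite[Chapter~12]{Rot}, there is a finitely presented group $G$ for which it
is undecidable whether a word in the generators equals the identity. By adding generators that abbreviate
subwords of relators, we can present $G$ as a monoid in the following form. There is a finite alphabet
$\Sigma$, with an involution $a\mapsto\bar a$ and a letter $e=\bar e$. There is a set $\Delta$ of words of
length three. The relations are
\[
e=1,\qquad a\bar a=1\quad(a\in\Sigma),\qquad abc=1\quad(abc\in\Delta).
\]
We treat letters as unary symbols and add a constant $o$. For a word $w$, the term $w(t)$ applies the
letters of $w$ to $t$, with the first letter outermost, and $\bar w$ is the formal inverse of $w$. Both
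constructions below contain the rules
\[
e(x)\to x,\qquad a(\bar a(x))\to x\quad(a\in\Sigma),
\]
which have span at most two. Each adds further rules, so that the resulting system $R$ has two properties:
\begin{itemize}
\item[(G1)] $a(b(c(t)))\approx_R t$ for all $abc\in\Delta$ and all terms $t$;
\item[(G2)] the set $G$, with letters acting by left multiplication and $o$ denoting the identity, expands
to a model of $R$.
\end{itemize}
It follows that $w(o)\approx_R o$ if and only if $w=1$ in $G$.

\subsection{Construction for Crossing Links}

Let $i\ge1$, $j\ge0$ and $i+j\ge3$. For each $abc\in\Delta$, factor the word $abc\,e^{i+j-3}$ as $uv$ with
$|u|=i$ and $|v|=j$. Add the rule
\[
u(x)\to\bar v(x).
\]
It is linear, and its only link is a crossing link of type $(i,j)$. Modulo the common rules it is
equivalent to $a(b(c(x)))=x$. So (G1) and (G2) hold.

\subsection{Construction for Left and Right Links}

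Here the two ends of a long link lie on the same side, so we use rules that compare their arguments. For
each $abc\in\Delta$, take a fresh symbol $d$ of arity seven and the rules
\begin{align}
d(y,\ x,\ z,\ x,\ w,\ y,\ z)&\to w,\label{eq:d1}\\
d(b(x_1),\ x_1,\ \bar c(x_2),\ x_2,\ a(x_3),\ x_3,\ z)&\to z.\label{eq:d2}
\end{align}
The only links longer than two are those of $x_1$, $x_2$ and $x_3$. They are left links of type $\{2,1\}$.

\begin{lemma}
With these rules, \textup{(G1)} and \textup{(G2)} hold.
\end{lemma}

\begin{proof}
The term $d(b(t),t,\bar c(t),t,a(b(t)),b(t),\bar c(t))$ rewrites to $a(b(t))$ by~\eqref{eq:d1} and to
$\bar c(t)$ by~\eqref{eq:d2}. Replacing $t$ by $c(t)$ gives (G1).

For (G2), let $d(g_1,\dots,g_7)$ be $g_5$ if $g_1=g_6$, $g_2=g_4$ and $g_3=g_7$, and let it be $g_7$
otherwise. Rule~\eqref{eq:d1} holds by definition. Rule~\eqref{eq:d2} needs checking only when the three
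equalities hold. Then $x_3=bx_1$, $x_2=x_1$ and $z=\bar cx_1$. The value is $abx_1=\bar cx_1=z$.
\end{proof}

For left links of type $\{i,j\}$, with $i\ge2$ and $j\ge1$, replace the first occurrence of each $x_k$
in~\eqref{eq:d2} by $e^{i-2}(x_k)$ and the second by $e^{j-1}(x_k)$. For right links, also turn the resulting
rule $l\to z$ into $e(z)\to l$. Neither change affects conversion. The last rule has variables that occur only
on the right. If such variables are forbidden, then long right links need no separate treatment, since a rule
with a long right link also has a long crossing link.

\begin{theorem}\label{thm:undec}
Let $\lambda$ be any type of link of length at least three. The word problem and \UN{} are undecidable for the
systems in which every link has length at most two or has type $\lambda$. If $\lambda$ is a crossing type, this
holds for linear systems.
\end{theorem}

\begin{proof}
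The constructions above prove the claim for the word problem. For \UN{} we use the device of~\cite{RMV} for
removing unwanted normal forms. Given a word $w$, add two fresh constants $p_0$ and $p_1$, and the rules
$w(o)\to p_0$ and $o\to p_1$. For every symbol $f$ other than $p_0$ and $p_1$, add
$f(x_1,\dots,x_k)\to f(x_1,\dots,x_k)$. The new rules are linear and have span at most two. The normal forms
are now $p_0$, $p_1$ and the variables.

If $w=1$ in $G$, then $p_0$ and $p_1$ are convertible. Otherwise, interpret $p_0$ as $w$ and $p_1$ as $1$ in
the model of (G2). Any two distinct normal forms then take different values under some assignment, so they are
not convertible. Thus \UN{} holds exactly when $w\ne1$ in $G$.
\end{proof}

For the crossing types $(2,1)$ and $(1,2)$, the undecidability of \UN{} is already contained in~\cite{RMV}.

\subsection{Limits on the Language}

The language of Theorem~\ref{thm:main} also resists the natural extensions. Reachability cannot be added,
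since it is undecidable for flat systems~\cite{MOJ}. One-step rewriting cannot be added, since its first-order
theory is undecidable for linear shallow systems~\cite{STTT}. Tests between brothers cannot be extended to
tests between cousins, since emptiness of the automata becomes undecidable~\cite{STTT}. A familiar encoding
also rules out a second conversion relation.

\begin{proposition}
The existential theory of ground terms with regular predicates and the conversion relations of two linear flat
systems is undecidable, when the predicates and the systems are part of the input.
\end{proposition}

\begin{proof}
Take an instance $\{(u_i,v_i)\}$ of the Post Correspondence Problem over an alphabet $\Sigma$, and let
$\Sigma'$ be a primed copy of $\Sigma$. Regard words as ground terms. Let $R_1=\{a'(x)\to x\mid a\in\Sigma\}$
and $R_2=\{a(x)\to x\mid a\in\Sigma\}$. Two words are $R_1$-convertible exactly when they have the same
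sequence of unprimed letters, and $R_2$-convertible exactly when they have the same sequence of primed letters.
Put $L_1=\{u_iv_i'\}^+$ and $L_2=\{aa'\mid a\in\Sigma\}^*$. The instance has a solution if and only if
\[
\exists x\,\exists y\ \bigl(x\in L_1\wedge y\in L_2\wedge x\approx_{R_1}y\wedge x\approx_{R_2}y\bigr).\qedhere
\]
\end{proof}

\section{Conclusion}

The word problem and \UN{} for shallow systems are two instances of one decidable first-order theory. That
theory remains decidable for all systems of span at most two, and both instances become undecidable once any
longer type of link is admitted. Restrictions of another sort, such as the semi-linearity of~\cite{JMW}, allow
some long links in special arrangements, and our lower bound does not exclude them. It would be interesting to
know which of these keep the theory decidable, and what its complexity is for a fixed number of quantifier
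alternations.

\end{document}
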